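\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Transitive triangles versus independent triples\\ in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t(G)$ and $i(G)$ be the densities of transitive triangles and of independent triples in an $n$-vertex oriented graph $G$. Gilboa, Glebov, Hefetz, Linial and Morgenstern proved, with the aid of a computer, that $t(G)+i(G)\geq \frac19-o_n(1)$. We prove, without a computer, that $\frac23t(G)+i(G)\geq\frac19-\frac3n$. The coefficient $\frac23$ cannot be lowered below $\frac{16}{27}$. We also find the optimal trade-off when transitive triangles are scarce: the least limiting value of $i$ for a given small $t$ is $\frac19-\frac t2-\Theta(t^{3/2})$.
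\end{abstract}

\section{Introduction}

A classical theorem of Goodman~\cite{goodman} asserts that asymptotically at least a quarter of the triples of vertices in a graph span a triangle or an independent set. Gilboa, Glebov, Hefetz, Linial and Morgenstern~\cite{GGHLM} found its counterpart for oriented graphs. Write $t(G)$ for the proportion of triples in an $n$-vertex oriented graph $G$ that span a transitive triangle, and $i(G)$ for the proportion that span no edge. They proved that
\begin{equation}\label{eq:old}
t(G)+i(G)\geq \tfrac19-o_n(1)
\qquad\text{and}\qquad
\tfrac23t(G)+i(G)\geq\tfrac1{10}-o_n(1).
\end{equation}
The first inequality is their main theorem, and its proof rests on a computer-generated flag algebra certificate. The second follows from a counting argument.

The first inequality is tight for the balanced blowup $\mathcal B_n$ of a cyclic triangle. Since $\mathcal B_n$ has no transitive triangles, one may ask how far the coefficient of $t(G)$ can be lowered while keeping the constant $\frac19$. Our main result strengthens both inequalities in~\eqref{eq:old}.

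\begin{theorem}\label{thm:main}
Every oriented graph $G$ on $n\geq3$ vertices satisfies
$$\tfrac23\,t(G)+i(G)\geq\tfrac19-\tfrac3n.$$
\end{theorem}

When $t(G)$ is small we obtain the best possible coefficient.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that every oriented graph $G$ on $n\geq3$ vertices satisfies
$$\tfrac12\,t(G)+i(G)\geq\tfrac19-C\,t(G)^{3/2}-\tfrac3n.$$
\end{theorem}

Following~\cite{GGHLM}, let $\bar{\mathcal S}$ be the set of all limits of $(t(G_n),i(G_n))$ along sequences of oriented graphs whose orders tend to infinity. Determining $\bar{\mathcal S}$ was posed as a problem in~\cite{GGHLM}; the undirected version was solved in~\cite{HLNPS}. The next construction shows that neither the coefficient $\frac12$ nor the exponent $\frac32$ in Theorem~\ref{thm:local} can be improved.

\begin{observation}\label{obs:curve}
For every $0\leq\theta\leq1$, the set $\bar{\mathcal S}$ contains the point
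$$(t_\theta,i_\theta)=\left(\frac{\theta^2}{3}-\frac{7\theta^3}{48},\ \frac19-\frac{\theta^2}{6}+\frac{\theta^3}{18}\right).$$
\end{observation}

\begin{proof}
Let $V_0,V_1,V_2$ be the parts of $\mathcal B_n$, with edges directed from $V_j$ to $V_{j+1}$ (indices of parts are always taken modulo $3$). Split $V_j$ into sets $R_j,X_j,Y_j$ of sizes $(r+o(1))n$, $(q+o(1))n$ and $(q+o(1))n$, where $r=(1-\theta)/3$ and $q=\theta/6$. Delete all edges between $X=\bigcup_j X_j$ and $Y=\bigcup_j Y_j$, and place a random tournament on each $X_j$ and each $Y_j$.

Both $X$ and $Y$ span tournaments. Hence an independent triple meets some $R_j$, and so it lies in $V_j$. The density of such triples tends to $3(r^3+6r^2q+6rq^2)=i_\theta$. A transitive triangle has at least two vertices in one of the six sets $X_j,Y_j$. It either lies inside that set, or its third vertex is one of the $(2r+2q+o(1))n$ neighbours of that set in the other two parts. With high probability, the density of such triangles tends to $6\left(\frac34q^3+3q^2(2r+2q)\right)=t_\theta$.
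\end{proof}

The deleted edges form a blowup of a $6$-cycle, which is one of the triangle-free unions of matchings that appear in the exact result of~\cite{GGHLM}. For $\theta=1$ we get two disjoint tournaments and the point $(\frac3{16},0)$, which was also noted there.

As $\theta$ runs over $[0,1]$, the value $t_\theta$ runs over $[0,\frac3{16}]$. Moreover, $\frac12t_\theta+i_\theta=\frac19-\frac5{288}\theta^3$ and $\theta^2\geq3t_\theta$. Together with our two theorems, this gives the following.

\begin{corollary}\label{cor:envelope}
Let $\phi(x)=\min\{y:(x,y)\in\bar{\mathcal S}\}$. For every $0\leq x\leq\frac3{16}$,
$$\max\left\{\frac19-\frac{2x}3,\ \frac19-\frac x2-Cx^{3/2}\right\}\leq\phi(x)\leq\frac19-\frac x2-\frac{5\sqrt3}{96}\,x^{3/2}.$$
In particular, $\phi(x)=\frac19-\frac x2-\Theta(x^{3/2})$ as $x\to0$.
\end{corollary}

We do not determine the best coefficient in Theorem~\ref{thm:main}. The point $(\frac3{16},0)$ shows that it is at least $\frac{16}{27}\approx0.593$, and we conjecture that this is the truth.

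The case $t(G)=0$ of these results goes back to Das, Huang, Ma, Naves and Sudakov~\cite{DHMNS} and to Pikhurko and Vaughan~\cite{PV}, who used flag algebras to prove that $K_4$-free graphs have independent triple density at least $\frac19-o_n(1)$. Our proofs use none of the above results. They do use known ideas. Our starting identity is an exact form of the count behind the second inequality in~\eqref{eq:old}. Our main inequality is a statement about four vertices in the spirit of Razborov's flag algebras~\cite{flags}. We combine it with the fact that all vertices of an extremal configuration contribute equally, as Razborov did for the triangle density problem~\cite{triangles}.

In Section~\ref{sec:weighted} we pass to weighted oriented graphs. Section~\ref{sec:four} contains the main inequality, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from it. In Section~\ref{sec:stability} we prove a stability lemma, which is used in Section~\ref{sec:local} to prove Theorem~\ref{thm:local}. Section~\ref{sec:concluding} lists what remains open.

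\section{Weighted oriented graphs}\label{sec:weighted}

A \emph{weighted oriented graph} is a finite oriented graph with positive vertex weights that sum to $1$. Random vertices are always sampled independently according to these weights. We write $u\to v$ for an edge, $u\sim v$ if $u\to v$ or $v\to u$, and $u\not\sim v$ otherwise. In particular, $u\not\sim u$.

Let $t$ be the probability that three random vertices form a transitive triangle, and let $i$ be the probability that they are pairwise non-adjacent. If an $n$-vertex oriented graph $G$ is given uniform weights, then $t\leq t(G)$ and $i\leq i(G)+\frac3n$. It therefore suffices to prove that every weighted oriented graph satisfies
\begin{equation}\label{eq:goal}
\tfrac23t+i\geq\tfrac19\qquad\text{and}\qquad\tfrac12t+Ct^{3/2}+i\geq\tfrac19 .
\end{equation}

For a vertex $u$, let $d_u^+$, $d_u^-$ and $\nu_u$ be the weights of its sets of out-neighbours, in-neighbours and non-neighbours. Put
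$$d_u=d_u^++d_u^-=1-\nu_u,\qquad s_u=d_u^+-d_u^-.$$
Let $t_u$ and $i_u$ be defined like $t$ and $i$, conditioned on the first vertex being $u$. With $v,w$ random, let
\begin{align*}
\tau_u^+&=\Pr(u\to v,\ u\to w,\ v\to w),\\
\tau_u^-&=\Pr(v\to u,\ w\to u,\ v\to w),\\
\tau_u^0&=\Pr(v\to u,\ u\to w,\ v\to w).
\end{align*}
Then $t_u=2(\tau_u^++\tau_u^-+\tau_u^0)$, and each of $\tau_u^+,\tau_u^-,\tau_u^0$ has expectation $\tau:=t/6$. We often omit the subscript $u$ inside expectations, except in $t_u$ and $i_u$. Throughout the paper,
$$F=\tfrac23t+i,\qquad m=\E\nu=\tfrac13+\eps,\qquad\xi_u=\nu_u-m.$$
Finally, for vertices $a,b$ and a random vertex $c$, let
$$f(a,b)=\Pr\big(c\not\sim a,\text{ and either }a\to b\to c\text{ or }c\to b\to a\big),$$
and let $p=\E f(a,b)$. Thus $p$ counts induced directed paths with two edges, and $f(a,b)=0$ when $a\not\sim b$.

\begin{lemma}\label{lem:lagrange}
Let $\lambda_0>0$, $C\geq0$ and $N\geq1$. The function $\lambda_0t+Ct^{3/2}+i$ attains a minimum over weighted oriented graphs with at most $N$ vertices. Every vertex $u$ of a minimizer satisfies
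$$\lambda t_u+i_u=\lambda t+i,\qquad\text{where }\lambda=\lambda_0+\tfrac32C\sqrt t.$$
\end{lemma}

\begin{proof}
The minimum exists by compactness, since vertices of weight zero may be discarded. Both $t$ and $i$ are cubic forms in the weights, and their partial derivatives with respect to the weight of $u$ are $3t_u$ and $3i_u$. By the method of Lagrange multipliers, $\lambda t_u+i_u$ does not depend on $u$. Hence it equals its expectation.
\end{proof}

\begin{lemma}\label{lem:identity}
Every weighted oriented graph satisfies
$$F-\tfrac19=p-\tfrac13\eps+\tfrac52\eps^2+\tfrac52\E\xi^2+\tfrac12\E s^2 .$$
\end{lemma}

\begin{proof}
Let $\chi=\Pr(u\to v\to w\to u)$. In a triple that is neither a triangle nor independent, exactly two members are adjacent to exactly one of the others. Hence $1-t-2\chi-i=3\E[\nu d]$. Counting directed paths with two edges gives $\E[d^+d^-]=\frac p2+\tau+\chi$. Eliminating $\chi$ and using $4d^+d^-=d^2-s^2$, we get
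$$F=p+\E\left[\tfrac12-2\nu+\tfrac52\nu^2+\tfrac12s^2\right].$$
Now substitute $\nu=\frac13+\eps+\xi$.
\end{proof}

Discarding $p$ in Lemma~\ref{lem:identity} gives $F\geq\frac1{10}$. To reach $\frac19$ we need a lower bound on the number of induced directed paths.

\section{An inequality on four vertices}\label{sec:four}

For a function $g$ of two vertices, write $\langle g\rangle=\E[\mathbf 1_{u\not\sim v}\,g(u,v)]$.

\begin{lemma}\label{lem:four}
Every weighted oriented graph satisfies
\begin{align*}
\E[d^+\tau^++d^-\tau^-]\leq{}&\tfrac12\E[(1-3\nu_u)i_u]+\E\left[3f(a,b)\nu_a-2f(a,b)^2\right]+\langle\nu_u\nu_v\rangle\\
&+\E\left[\nu^3-\nu^2+\tfrac18d^3\right]+\E\left[\left(\tfrac38d+\tfrac14\nu\right)s^2\right].
\end{align*}
\end{lemma}

\begin{proof}
For vertices $u,v$ and a random vertex $x$, define
\begin{align*}
\alpha^+&=\Pr(u\to x,\ v\to x),&\alpha^-&=\Pr(x\to u,\ x\to v),\\
\gamma^+&=\Pr(u\to x,\ x\not\sim v),&\gamma^-&=\Pr(x\to u,\ x\not\sim v),\\
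\pi^+&=\Pr(u\to x\to v),&\pi^-&=\Pr(v\to x\to u),
\end{align*}
and $\omega=\Pr(x\not\sim u,\ x\not\sim v)$. We consider the quantity $Z=\langle(\alpha^++\alpha^-)\nu_v\rangle$ in two ways. Counting the common neighbours of $u$ and $v$ gives
$$\alpha^++\alpha^-=1-\nu_u-\nu_v+\omega-\pi^+-\pi^-,$$
and therefore
\begin{equation}\label{eq:Z1}
Z=\E[\nu^2-\nu^3]-\langle\nu_u\nu_v\rangle+\E[\nu_ui_u]-\E[f(a,b)\nu_a].
\end{equation}
On the other hand, $\nu_v=\omega+\gamma^++\gamma^-$. Writing $\delta=\alpha^+-\alpha^-$, we get
\begin{equation}\label{eq:Z2}
Z=\langle\alpha^+(\omega+2\gamma^-)\rangle+\langle\alpha^-(\omega+2\gamma^+)\rangle+\langle\delta(\gamma^+-\gamma^-)\rangle .
\end{equation}

We start with the last term. Note that $\gamma^+-\gamma^-=s_u-\delta-(\pi^+-\pi^-)$. Exchanging $u$ and $v$ shows that $\langle\delta(\pi^+-\pi^-)\rangle=0$. Hence
\begin{equation}\label{eq:square}
\langle\delta(\gamma^+-\gamma^-)\rangle=\langle\delta(s_u-\delta)\rangle\leq\tfrac14\langle s_u^2\rangle=\tfrac14\E[\nu s^2].
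\end{equation}

We now bound the first term of~\eqref{eq:Z2}. Let $u,v,x,y$ be random, and let $K$ be the probability that $u,v,y$ are pairwise non-adjacent and all three send an edge to $x$. Suppose that exactly $k$ members of an independent triple send an edge to $x$. Then $\frac13\binom k2\leq\frac12\cdot\frac k3+\frac12\mathbf 1_{k=3}$. Averaging gives
\begin{equation}\label{eq:a}
\langle\alpha^+\omega\rangle\leq\tfrac12\E[d_u^+i_u]+\tfrac12K .
\end{equation}
Next, $\langle\alpha^+\gamma^-\rangle$ is the probability that
$$u\not\sim v,\qquad u\to x,\qquad v\to x,\qquad y\to u,\qquad y\not\sim v.$$
Write it as $L+P+Q$, where the three terms correspond to $y\to x$, to $y\not\sim x$ and to $x\to y$, respectively.

Consider the event that $u,v,y$ all send an edge to $x$ and $u\not\sim v$. Its probability is $\E[d^-((d^-)^2-2\tau^-)]$. The case in which $y$ is adjacent to neither $u$ nor $v$ contributes $K$. There are four ways in which $y$ can be adjacent to exactly one of them, and each contributes $L$. Thus
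\begin{equation}\label{eq:b}
K+4L\leq\E\left[(d^-)^3-2d^-\tau^-\right].
\end{equation}

Now let $a,b,c,w$ be random, and consider the event that
$$a\to b\to c,\qquad c\not\sim a,\qquad w\not\sim a,\qquad\text{and there is no edge }b\to w.$$
Its probability is $\E[\mathbf 1_{a\to b}f(a,b)(\nu_a-f(a,b))]$. The case $w\not\sim b$, $w\to c$ has probability $P$, as is seen by taking $(a,b,c,w)=(y,u,x,v)$. The case $w\to b$, $c\to w$ has probability $Q$, as is seen by taking $(a,b,c,w)=(v,x,y,u)$. These cases are disjoint, so
\begin{equation}\label{eq:c}
P+Q\leq\E[\mathbf 1_{a\to b}f(a,b)(\nu_a-f(a,b))].
\end{equation}
Combining~\eqref{eq:a}, \eqref{eq:b} and~\eqref{eq:c}, we obtain
$$\langle\alpha^+(\omega+2\gamma^-)\rangle\leq\tfrac12\E\left[d_u^+i_u+(d^-)^3-2d^-\tau^-\right]+2\E[\mathbf 1_{a\to b}f(a,b)(\nu_a-f(a,b))].$$
Reversing all edges gives the corresponding bound on the second term of~\eqref{eq:Z2}. Adding both bounds and~\eqref{eq:square} yields
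\begin{align*}
Z\leq{}&\tfrac12\E\left[d_ui_u+(d^+)^3+(d^-)^3\right]-\E[d^+\tau^++d^-\tau^-]\\
&+2\E[f(a,b)(\nu_a-f(a,b))]+\tfrac14\E[\nu s^2].
\end{align*}
The lemma follows by comparing this with~\eqref{eq:Z1}, since $(d^+)^3+(d^-)^3=\frac14d^3+\frac34ds^2$.
\end{proof}

We next eliminate $f$ from Lemma~\ref{lem:four}.

\begin{lemma}\label{lem:variance}
Every weighted oriented graph with $\eps\geq0$ satisfies
\begin{multline*}
\tfrac{13}{18}\E\xi^2+\tfrac18\E s^2+\tfrac14\eps^2+\tfrac{45}8\eps^3\\
\leq3m\left(F-\tfrac19\right)+\tfrac12\E\left[(1-3\nu_u)\left(i_u-\tfrac19\right)\right]-\E[d^+\tau^++d^-\tau^-].
\end{multline*}
\end{lemma}

\begin{proof}
Write $\xi_+=\max\{\xi,0\}$ and $\xi_-=\max\{-\xi,0\}$. We treat the five terms on the right-hand side of Lemma~\ref{lem:four} in turn. The first is
$$\tfrac12\E\left[(1-3\nu_u)\left(i_u-\tfrac19\right)\right]-\tfrac16\eps.$$
For $z\geq0$ we have $3z\xi-2z^2\leq\frac98\xi_+^2$. Since $f$ vanishes on non-adjacent pairs, the second term is at most $3mp+\frac98\E[d\,\xi_+^2]$. By Lemma~\ref{lem:identity}, this equals
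$$3m\left(F-\tfrac19+\tfrac13\eps-\tfrac52\eps^2-\tfrac52\E\xi^2-\tfrac12\E s^2\right)+\tfrac98(1-m)\E\xi_+^2-\tfrac98\E\xi_+^3 .$$
The third term equals $m^3+2m\E\xi^2+\langle\xi_u\xi_v\rangle$. Since $\E\xi_+=\E\xi_-$, we have
$$\langle\xi_u\xi_v\rangle\leq(\E\xi_+)^2+\E[\nu\xi_-^2]\leq\left(\E\left[\tfrac13\xi_++\tfrac23\xi_-\right]\right)^2+m\E\xi_-^2\leq\tfrac19\E\xi_+^2+\left(\tfrac49+m\right)\E\xi_-^2 .$$
The fourth term equals
$$m^3-m^2+\tfrac18(1-m)^3+\left(\tfrac{21}8m-\tfrac58\right)\E\xi^2+\tfrac78\E\xi^3,$$
and the fifth is at most $\frac38\E s^2$.

Now add these up. The third moments contribute $\frac78\E\xi^3-\frac98\E\xi_+^3\leq0$. The coefficients of $\E\xi_+^2$, $\E\xi_-^2$ and $\E s^2$ are, respectively,
$$-4m+\tfrac{11}{18},\qquad-\tfrac{15}8m-\tfrac{13}{72},\qquad-\tfrac32m+\tfrac38 .$$
As $m\geq\frac13$, the first two are at most $-\frac{13}{18}$ and the last is at most $-\frac18$. Apart from the terms that appear on the right-hand side of the lemma, what remains is
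\[
-\tfrac16\eps+3m\left(\tfrac13\eps-\tfrac52\eps^2\right)+2m^3-m^2+\tfrac18(1-m)^3=-\tfrac14\eps^2-\tfrac{45}8\eps^3 .\qedhere
\]
\end{proof}

\section{The main inequality}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some weighted oriented graph has $F<\frac19$. By Lemma~\ref{lem:lagrange}, we may assume that $\frac23t_u+i_u=F$ for every vertex $u$. In particular $t_u<\frac16$, that is,
\begin{equation}\label{eq:twelfth}
\tau_u^++\tau_u^-+\tau_u^0<\tfrac1{12}.
\end{equation}
Lemma~\ref{lem:identity} shows that $\eps>0$, so Lemma~\ref{lem:variance} applies. After substituting $i_u=F-\frac23t_u$, its right-hand side becomes
$$\tfrac12(1+3m)\left(F-\tfrac19\right)+\E\left[\left(\nu_u-\tfrac13\right)t_u-d^+\tau^+-d^-\tau^-\right],$$
and the first summand is negative. In the second we substitute $\nu-\frac13=\eps+\xi$ and $d^\pm=\frac12(\frac23-\eps-\xi\pm s)$. Writing $\zeta=\frac52(\tau^++\tau^-)+2\tau^0$, we get
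\begin{equation}\label{eq:almost}
\tfrac{13}{18}\E\xi^2+\tfrac18\E s^2+\tfrac14\eps^2+\tfrac{45}8\eps^3<\left(7\eps-\tfrac23\right)\tau+\E[\xi\zeta]-\tfrac12\E[s(\tau^+-\tau^-)].
\end{equation}

We have $\E\zeta=7\tau$. By the Cauchy--Schwarz inequality and~\eqref{eq:twelfth},
$$\E\zeta^2\leq\tfrac1{12}\E\left[\tfrac{25}4\tau^++\tfrac{25}4\tau^-+4\tau^0\right]=\tfrac{11}8\tau .$$
Since $\E\xi=0$, it follows that
$$\E[\xi\zeta]=\E[\xi(\zeta-7\tau)]\leq\tfrac{13}{18}\E\xi^2+\tfrac9{26}\left(\tfrac{11}8\tau-49\tau^2\right).$$
Similarly, \eqref{eq:twelfth} gives $(\tau^+-\tau^-)^2\leq\frac1{12}(\tau^++\tau^-)$, so
$$-\tfrac12\E[s(\tau^+-\tau^-)]\leq\tfrac18\E s^2+\tfrac12\E(\tau^+-\tau^-)^2\leq\tfrac18\E s^2+\tfrac1{12}\tau .$$
Insert these bounds into~\eqref{eq:almost}. As $\frac23-\frac{99}{208}-\frac1{12}>\frac1{10}$ and $\frac{441}{26}>16$, we conclude that
$$\tfrac14\eps^2+\tfrac{45}8\eps^3<\left(7\eps-\tfrac1{10}\right)\tau-16\tau^2 .$$
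The left-hand side is positive, so $\eps>\frac1{70}$. The right-hand side is at most $\frac1{64}(7\eps-\frac1{10})^2$. Hence $g(\eps)<0$, where
$$g(z)=360z^3+16z^2-\left(7z-\tfrac1{10}\right)^2.$$
However, $g(\frac1{70})>0$, and $g$ is increasing because $g'(z)=1080z^2-66z+\frac75$ has negative discriminant. This contradiction proves the first inequality in~\eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Stability}\label{sec:stability}

Given a partition $U_0\cup U_1\cup U_2$ of the vertex set, call a pair of vertices \emph{wrong} if it is an edge inside a part, or if it consists of $x\in U_j$ and $y\in U_{j+1}$ with no edge $x\to y$. The following lemma could be deduced from the stability theorem of~\cite{GGHLM}. We give a direct proof, which keeps our arguments independent of computer calculations.

\begin{lemma}\label{lem:stability}
Consider a sequence of weighted oriented graphs with $t=o(1)$ and $\E|i_u-\frac19|=o(1)$. Then there are partitions into three parts of weight $\frac13+o(1)$ for which a random pair is wrong with probability $o(1)$.
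\end{lemma}

\begin{proof}
We have $F=\frac19+o(1)$. It follows that $\eps$, $\E\xi^2$ and $\E s^2$ are all $o(1)$, by Lemma~\ref{lem:identity} when $\eps<0$ and by Lemma~\ref{lem:variance} when $\eps\geq0$. Hence $\E|d^\pm-\frac13|=o(1)$, and we can fix a vertex $u$ with
$$d_u^\pm=\tfrac13+o(1),\qquad t_u=o(1),\qquad i_u=\tfrac19+o(1).$$
Let $U_0$, $U_1$ and $U_2$ be its sets of non-neighbours, out-neighbours and in-neighbours, respectively.

A random pair is an edge inside $U_0$ with probability $\nu_u^2-i_u=o(1)$. Since $t_u=o(1)$, the edges inside $U_1$, inside $U_2$, and from $U_2$ to $U_1$ also have weight $o(1)$. As $m=\frac13+o(1)$, almost all pairs from different parts are adjacent. Thus almost all pairs in $U_1\times U_2$ are edges directed towards $U_2$. These edges account for almost all of the out-degrees in $U_1$ and of the in-degrees in $U_2$. So the edges from $U_1$ to $U_0$ and from $U_0$ to $U_2$ have weight $o(1)$.
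\end{proof}

\section{Few transitive triangles}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that the second inequality in~\eqref{eq:goal} fails for every positive integer $C$. For each $C$, take a counterexample that minimizes $\frac12t+Ct^{3/2}+i$ among all weighted oriented graphs with at most some given number of vertices. Below, $o(1)$ refers to $C\to\infty$ and is uniform over vertices.

Since $\frac23t+i\geq\frac19$, we have $Ct^{3/2}<\frac16t$. Hence $C\sqrt t<\frac16$, $t=o(1)$ and $i=\frac19+o(1)$. By Lemma~\ref{lem:lagrange}, there is $\frac12\leq\lambda\leq\frac34$ such that
\begin{equation}\label{eq:regular}
\lambda t_u+i_u=\tfrac19+o(1)\qquad\text{for every vertex }u.
\end{equation}
In particular $\E|i_u-\frac19|=o(1)$. Let $U_0\cup U_1\cup U_2$ be the partition given by Lemma~\ref{lem:stability}.

\begin{claim}\label{cl:partition}
There is a partition $V_0\cup V_1\cup V_2$ into parts of weight $\frac13+o(1)$ such that every vertex forms wrong pairs with a set of weight $o(1)$. Moreover, no edge is directed from $V_{j+1}$ to $V_j$.
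\end{claim}

\begin{proof}
Fix a vertex $u$. Let $a_j^+$ and $a_j^-$ be the fractions of the weight of $U_j$ formed by its out-neighbours and its in-neighbours, and let $a_j=a_j^++a_j^-$. Then $9(\frac12t_u+i_u)=\Psi+o(1)$, where
$$\Psi=\sum_j(1-a_j)^2+\sum_j\left(a_ja_{j+1}-a_j^+a_{j+1}^-\right).$$
By~\eqref{eq:regular}, we have $\Psi\leq1+o(1)$.

We now find the minimum of $\Psi$ over all $a_j^\pm\geq0$ with $a_j\leq1$. Write $a_j^+=z_ja_j$ with $z_j\in[0,1]$. The multilinear function $\sum_jz_j(1-z_{j+1})$ is at most $1$ at the vertices of the cube, and hence on all of it. So $\sum_ja_j^+a_{j+1}^-\leq\max_ja_ja_{j+1}$. If, say, $a_0$ is the smallest of the $a_j$, this gives
$$\Psi\geq\sum_j(1-a_j)^2+a_0(a_1+a_2)=1+\left(1-a_1-\tfrac{a_0}2\right)^2+\left(1-a_2-\tfrac{a_0}2\right)^2+\tfrac{a_0^2}2 .$$
Thus $\Psi\geq1$, and equality requires that $a_j=0$ and $a_{j+1}^+=a_{j-1}^-=1$ for some $j$. By compactness, every vertex $u$ is within $o(1)$ of one of these three patterns. Put $u$ in the corresponding set $V_j$. Only vertices of total weight $o(1)$ change their part, and the first assertion follows.

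Suppose that $y\to x$ with $x\in V_j$ and $y\in V_{j+1}$. This edge forms transitive triangles with a set of weight $\frac13-o(1)$. After reversing it, it does so with a set of weight $o(1)$. The reversal decreases $t$ and preserves $i$, contrary to minimality.
\end{proof}

Let $n_j$ be the weight of $V_j$. For $x\in V_j$, let $h_x$ be the weight of its neighbours in $V_j$, and let $\mu_x^\pm$ be the weight of its non-neighbours in $V_{j\pm1}$. For a set $D$, let $e(D)$ be the probability that two random vertices are adjacent and both lie in $D$. Put $e_j=e(V_j)$ and $e=e_0+e_1+e_2$. Finally, let $\Delta$ be the probability that three random vertices form a triangle inside one part.

By inclusion-exclusion, the triples inside one part contribute
\begin{equation}\label{eq:inside}
\sum_jn_j^3-3\sum_jn_je_j+3\E h^2-\Delta
\end{equation}
to $i$. Now fix $j$ and a vertex $y\notin V_j$. Let $D$ be the set of non-neighbours of $y$ in $V_j$, and let $\mu$ be its weight. All edges between $y$ and $V_j$ have the same direction. So two random vertices lie in $V_j$ and form a transitive triangle with $y$ with probability $e_j-2\E[h\mathbf 1_D]+e(D)$. They lie in $V_j$ and form an independent triple with $y$ with probability $\mu^2-e(D)$. Since $e(D)\leq\mu^2$, half of the former plus the latter is at least
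$$\tfrac12e_j-\E[h\mathbf 1_D]+\tfrac12\mu^2 .$$
We sum over $j$, average over $y$, and allow for the three positions of $y$ in a triple. It follows that the triples meeting exactly two parts contribute at least
\begin{equation}\label{eq:across}
\tfrac32\sum_j(1-n_j)e_j-3\E[h(\mu^++\mu^-)]+\tfrac32\E\left[(\mu^+)^2+(\mu^-)^2\right]
\end{equation}
to $\frac12t+i$. Adding~\eqref{eq:inside} and~\eqref{eq:across} gives
$$\tfrac12t+i\geq\sum_jn_j^3+\tfrac32\sum_j(1-3n_j)e_j+\tfrac32\E\left[(h-\mu^+)^2+(h-\mu^-)^2\right]-\Delta .$$
Write $n_j=\frac13+\eta_j$. Since $\sum_j\eta_j=0$ and $\eta_j\geq-\frac13$, the first two sums together are at least
$$\tfrac19+\sum_j\left(\tfrac23\eta_j^2-\tfrac92e_j\eta_j\right)\geq\tfrac19-8e^2 .$$
Two vertices $x,x'$ of one part have common neighbours of weight at most $\sqrt{h_xh_{x'}}$ in that part, so the Cauchy--Schwarz inequality gives $\Delta\leq e^{3/2}$. By Claim~\ref{cl:partition}, every edge inside a part forms transitive triangles with a set of weight $\frac23-o(1)$ outside that part. Hence $t\geq(2-o(1))e\geq e$. For large $C$ we conclude that
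$$\tfrac12t+i\geq\tfrac19-8t^2-t^{3/2}\geq\tfrac19-9t^{3/2}.$$
This is a contradiction once $C\geq9$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Let $\lambda^*$ be the least $\lambda$ for which $\lambda t(G)+i(G)\geq\frac19-o_n(1)$ holds for all oriented graphs. We have shown that $\frac{16}{27}\leq\lambda^*\leq\frac23$. The estimates in Section~\ref{sec:main} were chosen for simplicity and leave a little room, but we were not able to close the gap.

\begin{conjecture}\label{conj}
Every $n$-vertex oriented graph $G$ satisfies $16\,t(G)+27\,i(G)\geq3-o_n(1)$. That is, $\lambda^*=\frac{16}{27}$.
\end{conjecture}

The case $i(G)=0$ is the bound $t(G)\geq\frac3{16}-o_n(1)$, which was proposed in~\cite{GGHLM} on the basis of a numerical flag algebra computation. In this case Theorem~\ref{thm:main} gives $\frac16$, compared with $\frac3{20}$ from~\eqref{eq:old}. A proof of Conjecture~\ref{conj} would have little room to spare, since the whole curve of Observation~\ref{obs:curve} stays close to equality:
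$$16t_\theta+27i_\theta=3+\tfrac56\theta^2(1-\theta)<3.13.$$

We know of no point of $\bar{\mathcal S}$ below this curve, and it would be interesting to decide whether $\phi(t_\theta)=i_\theta$ for all $0\leq\theta\leq1$. Corollary~\ref{cor:envelope} confirms this up to an error of $O(t_\theta^{3/2})$. A natural next step is to determine whether the coefficient $\frac{5\sqrt3}{96}$ in that corollary is optimal as $x\to0$.

\begin{thebibliography}{9}

\bibitem{DHMNS} S. Das, H. Huang, J. Ma, H. Naves and B. Sudakov, A problem of Erd\H{o}s on the minimum number of $k$-cliques, \emph{J. Combin. Theory Ser. B} 103 (2013), 344--373.

\bibitem{GGHLM} S. Gilboa, R. Glebov, D. Hefetz, N. Linial and A. Morgenstern, On the local structure of oriented graphs -- a case study in flag algebras, \emph{Electron. J. Combin.} 29(3) (2022), P3.39; arXiv:1908.06480.

\bibitem{goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

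\bibitem{HLNPS} H. Huang, N. Linial, H. Naves, Y. Peled and B. Sudakov, On the 3-local profiles of graphs, \emph{J. Graph Theory} 76 (2014), 236--248.

\bibitem{PV} O. Pikhurko and E. R. Vaughan, Minimum number of $k$-cliques in graphs with bounded independence number, \emph{Combin. Probab. Comput.} 22 (2013), 910--934.

\bibitem{flags} A. A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{triangles} A. A. Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

\end{thebibliography}

\end{document}
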